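\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}
\parskip=\medskipamount

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\bG}{{\bf G}}
\newcommand{\bc}{{\bf c}}
\newcommand{\pg}{{\mathfrak p}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\bs}{\backslash}
\newcommand{\tors}{{\rm tors}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\GL}{\operatorname{GL}}
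\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title[Torsion outside the middle degree]
{On the torsion in the homology of arithmetic orthogonal groups outside the middle degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the homology of the closed arithmetic manifolds attached to quadratic forms of signature $(n,q)$, with spinorial local coefficients whose weight has size $k\to\infty$. Outside the middle degree, the logarithm of the order of the torsion is expected to be small compared with $k$ times the rank of the local system. For hyperbolic $n$-manifolds, in all degrees $i\le (n-2)/4$, and for all but an arbitrarily small proportion of the spinorial highest weights, we show that the primes larger than a fixed multiple of $k$ contribute at most a constant times the rank. In degree one we obtain, on average over $k$, a power saving at all primes for the lattices spanned by $k$-th powers. We also show that in congruence covers the exponent of the torsion is subexponential in the volume in every degree except the middle one.
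\end{abstract}

\maketitle

\section{Introduction}

Let $\bG$ be a semisimple algebraic group over $\Q$ with symmetric space $S$, and let $\Gamma\subset\bG(\Q)$ be a torsion free arithmetic subgroup such that $X=\Gamma\bs S$ is compact. A $\Gamma$-stable lattice $M$ in a rational representation of $\bG$ gives a local system $\cM$ on $X$, with homology $H_i(X,\cM)=H_i(\Gamma,M)$. The ranks of these groups can be expressed through automorphic forms, but no such description of the torsion is available. Bergeron and Venkatesh \cite{BV} conjectured that along a tower of congruence subgroups the torsion grows exponentially only for groups of fundamental rank one, and only in the middle degree $(\dim X-1)/2$. M\"uller and Pfaff \cite{MP} formulated an analogous conjecture for a fixed group $\Gamma$ and coefficients whose highest weight has size $k\to\infty$. For groups of fundamental rank one and suitable weights, analytic torsion shows that the alternating sum of the numbers $\log|H_i(\Gamma,M)_\tors|$ has order of magnitude $k\rk M$; see \cite{MP}, \cite{BMZ}. It does not separate the degrees. The problem that remains is to show that
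\begin{equation}\label{conj}
\log|H_i(\Gamma,M)_\tors|=o(k\rk M),\qquad i\ne(\dim X-1)/2.
\end{equation}

Marshall and M\"uller \cite{MM} proved this for even symmetric powers on closed arithmetic hyperbolic $3$-manifolds defined over imaginary quadratic fields, where it comes down to a bound for $H_0$. In higher dimensions one has to bound $H_i$ with $i\ge1$. For compact PEL Shimura varieties, the vanishing theorems of Lan and Suh \cite{LS} deal with primes that are large compared with a sufficiently regular weight. In the level aspect there are results below the rank for non-uniform lattices \cite{ABFG}, and in degree one for all lattices of higher rank \cite{Sl}. None of these applies to a closed real hyperbolic manifold of dimension $n\ge4$. For such a manifold we know of no earlier improvement of the trivial bound $O(k\rk M)$ in any degree $1\le i\le n-2$, even for the contribution of the large primes. In this paper we obtain such improvements in a range of degrees which grows linearly with $n$.

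We now describe the results. Let $F$ be a totally real field of degree $d\ge2$. Let $V$ be a quadratic space over $F$ which has signature $(n,q)$, with $n\ge2$ and $q\ge1$, at one real embedding $\sigma_0$, and is positive definite at the others. Put $\bG=R_{F/\Q}\Spin(V)$. Let $\Gamma\subset\bG(\Q)$ be any torsion free arithmetic subgroup. It need not be a congruence subgroup. Then $X$ is closed of dimension $nq$, and for $q=1$ it is a hyperbolic manifold. We call a representation of $\bG$ {\it spinorial} if none of its irreducible constituents over $\C$ factors through $R_{F/\Q}\SO(V)$. A {\it spinorial lattice} is a $\Gamma$-stable lattice in a spinorial representation defined over $\Q$. The even Clifford algebra of $V$ provides examples. We consider integers $r\ge1$ and $i\ge0$ such that
\begin{equation}\label{range}
2i<n-r,\qquad\text{or}\qquad q\ge3\ \text{ and }\ i<n-r.
\end{equation}
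In these degrees the homology with spinorial coefficients is finite. For a finite group $T$ we write $|T|_{>y}$ for the largest divisor of $|T|$ all of whose prime factors exceed $y$.

Let $E$ be a number field which splits $\bG$, and put $\ell=[(n+q)/2]$. In the usual coordinates, a dominant weight of $\bG$ is a family $\lambda=(\lambda_{\sigma,l})$, where $\sigma$ runs over the embeddings of $F$ and $1\le l\le\ell$. Let $W_\lambda$ be the corresponding representation over $E$, and let $M_\lambda\subset W_\lambda$ be any $\Gamma$-stable $\cO_E$-lattice. The representation $W_\lambda$ is spinorial precisely when some $\lambda_{\sigma,l}$ is not an integer. For $r\le\ell$ let $\Sigma_r(k)$ be the set of spinorial dominant weights with $\lambda_{\sigma,1}\le k$ and $|\lambda_{\sigma,l}|\le1/2$ for all $\sigma$ and all $l>r$. Our main result is as follows.

\begin{theo}\label{thm-weights}
Assume \eqref{range} and $r\le\ell$. There is a constant $c$, and for every $\epsilon>0$ a constant $C_\epsilon$, such that for all large $k$ the inequality
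\begin{equation}\label{weights}
\log|H_i(\Gamma,M_\lambda)|_{>ck}\le C_\epsilon\dim W_\lambda
\end{equation}
holds for at least $(1-\epsilon)|\Sigma_r(k)|$ of the weights $\lambda\in\Sigma_r(k)$.
\end{theo}

This saves the whole factor $k$ in \eqref{conj}. The set $\Sigma_\ell(k)$ contains all spinorial weights of size at most $k$, and for a hyperbolic $n$-manifold we may take $r=\ell$ as soon as $n\ge4i+2$.

For symmetric powers no exceptional set is needed. Let $L\subset V$ be a $\Gamma$-stable $\Z$-lattice, and put
\[
\Lambda=L^{\oplus r},\qquad N=\rk\Lambda=dr(n+q).
\]
Then $\Sym^k\Lambda$ has rank $\asymp k^{N-1}$.

\begin{theo}\label{thm-sym}
Assume \eqref{range}, and let $M$ be a spinorial lattice. There is a constant $c$ such that for all $k\ge1$
\[
\log|H_i(\Gamma,M\otimes\Sym^k\Lambda)|_{>ck}\ll k^{N-1}.
\]
\end{theo}

If $X$ is hyperbolic of odd dimension and $r\le2$, then by Poincar\'e duality this covers every degree except the middle one. Thus at the primes $p>ck$ the Reidemeister torsion is accounted for by the middle homology alone, up to a factor $\exp O(k^{N-1})$.

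At the small primes the homology depends on the choice of the lattice. In degree one we can include these primes for the lattice $P^m\subset\Sym^m\Lambda$ spanned by the powers $x^m$, $x\in\Lambda$. It is dual to the lattice of integer valued forms of degree $m$ on $\Lambda$.

\begin{theo}\label{thm-all}
Assume \eqref{range} with $i=1$. Let $M$ be a spinorial lattice on which $-1\in\Spin(V)$ acts as $-1$. Then for $k\ge2$
\[
\sum_{m=1}^k\log|H_1(\Gamma,M\otimes P^m)|\ll k^{N+1/2}\log k.
\]
\end{theo}

The sum of the numbers $m\rk(M\otimes P^m)$ is $\asymp k^{N+1}$. Hence \eqref{conj} holds for these lattices in degree one, with a power saving, along a set of $m$ of density one. This applies in every dimension $n\ge4$.

The method also gives information in the level aspect. Let $\Gamma(m)$ be the kernel of the action of $\Gamma$ on $L/mL$.

\begin{theo}\label{thm-level}
Let $q=1$ and $2i+2\le n$, and let $M$ be a spinorial lattice. Let $e_i(m)$ be the exponent of the finite group $H_i(\Gamma(m),M)$. Then for every $\epsilon>0$
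\[
\log e_i(m)\ll_\epsilon[\Gamma:\Gamma(m)]^{\theta+\epsilon},\qquad \theta=\frac{(2i+1)(2i+2)}{n(n+1)}<1.
\]
\end{theo}

By duality the same bound holds for the exponent of the torsion in degree $n-1-i$. So with these coefficients, torsion primes which are exponentially large in the volume can occur only in the middle degree, and for even $n$ they do not occur at all.

These theorems do not prove \eqref{conj} in full. The coefficients are spinorial, the degree is limited by \eqref{range}, Theorem \ref{thm-weights} allows exceptional weights, and the primes $p\le ck$ are treated only in Theorem \ref{thm-all}.

The proofs compare large weight on $X$ with fixed weight on totally geodesic submanifolds of large volume. A polynomial of degree $k$ on $\Lambda$ is determined by its values on a box of side $k$. If the components of $x\in\Lambda$ span a positive subspace, then the stabilizer of $x$ is the fundamental group of a special cycle in $X$. We show that, at large primes, $H_i(\Gamma,M\otimes\Sym^k\Lambda)$ is controlled by the homology with coefficients in $M$ of the special cycles attached to points and small configurations of size $O(k)$. These cycles have total volume $O(k^N)$. Their homology is finite in the relevant degrees because $M$ is spinorial, so its logarithmic order is $O(k^N)$. The saving comes from the fact that the same cycles serve for all weights of size at most $k$ at once.

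Special cycles with polynomial coefficients were studied by Funke and Millson \cite{FM}. Restriction to totally geodesic submanifolds is a familiar tool for rational cohomology, see \cite{BC}, and bounding torsion through the stabilizers of a complex is the method of \cite{ABFG}. The two local estimates needed for Theorem \ref{thm-all} adapt arguments of \cite[Section 4]{MM}.

Section \ref{cycles} contains the facts about special cycles and lattices that we need. In section \ref{interpol} we construct the chain map which carries out the interpolation. Section \ref{bounds} derives the bounds for torsion, and in section \ref{main} we deduce the four theorems. Implied constants may depend on $V,\Gamma,L,M,E,r$ and $i$.

\section{Arithmetic groups and special cycles}\label{cycles}

Put $V_0=V\otimes_{F,\sigma_0}\R$. We identify $S$ with the space of negative definite $q$-planes $y\subset V_0$. Fix a compact set $\cF\subset S$ with $\Gamma\cF=S$. The space $V_0$ is a direct summand of $V\otimes_\Q\R$. On the latter we have the invariant quadratic form $Q(v)=\Tr_{F/\Q}(v,v)$. For $y\in S$ let $\|\cdot\|_y^2$ be the positive definite form obtained by changing the sign of $Q$ on $y$. We extend both forms to $\Lambda_\R=\Lambda\otimes\R$ by summing over the $r$ components. Then
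\begin{equation}\label{majorant}
Q(x)\le\|x\|_y^2,
\end{equation}
with equality if all components of $x$ are orthogonal to $y$.

By strong approximation \cite[Theorem 7.12]{PR}, the closure of $\Gamma$ in $\bG(\Q_p)$ is open for every $p$, and for almost all $p$ it equals the hyperspecial subgroup $\bG(\Z_p)$.

We call an $F$-subspace $U\subset V$ {\it positive} if it is positive definite at $\sigma_0$ and $s=n-\dim U\ge1$. Let $S_U\subset S$ be the set of planes orthogonal to $U$, and let $\Gamma_U=\Gamma\cap\Spin(U^\perp)$ be the pointwise stabilizer of $U$. Then $S_U$ is totally geodesic, and $\Gamma_U\bs S_U$ is compact because $U^\perp$ is anisotropic. Since $U$ is totally definite, $\Gamma_U$ has finite index in the full stabilizer of $U$.

\begin{lem}\label{vanish}
Let $U$ be positive, let $\Gamma'\subset\Gamma_U$ have finite index, and let $W$ be a spinorial representation of $\bG$. Then $H_b(\Gamma',W)=0$ for $2b<s\lceil q/2\rceil$.
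\end{lem}

\begin{proof}
The dual of $W$ is spinorial, so we may work with cohomology. We may assume that $W$ is irreducible over $\C$. Twisting by an automorphism of $\C$ does not change the dimension of the cohomology, so we may also assume that $-1\in\Spin(V_0)$ acts as $-1$. If $\Spin(1,1)\cong\R^\times$ is the subgroup attached to a hyperbolic plane in $V_0$, it then acts on $W$ through characters $t\mapsto t^h$ with $h$ odd. None of these is unitary.

The group $\Gamma'$ is a cocompact lattice in the product of $\Spin(s,q)$ and a compact group. If $s=q=1$, it is infinite cyclic, and a generator has no eigenvalue of absolute value $1$ on $W$. So the cohomology vanishes. Otherwise we use Matsushima's formula \cite[Chapter VII]{BW} and \cite[Theorems 5.5 and 5.6]{VZ}. They show that if $H^b(\Gamma',W)\ne0$, then there is a $\theta$-stable parabolic subalgebra whose Levi subgroup $H$ acts on some line in $W$ by a unitary character, and
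\[
2b\ge sq-\dim S_H,
\]
where $S_H$ is the symmetric space of $H$. Up to isogeny and compact factors,
\[
H=\SO(s_0,q_0)\times\prod_l\operatorname{U}(s_l,q_l),\qquad s=s_0+2\sum_l s_l,\quad q=q_0+2\sum_l q_l.
\]
By the first paragraph we must have $s_0q_0=0$. Hence $\dim S_H=2\sum_ls_lq_l\le s[q/2]$, and $2b\ge s\lceil q/2\rceil$.
\end{proof}

The next lemma bounds the torsion of a whole family of special cycles by a counting function.

\begin{lem}\label{volume}
Let $\cC$ be a $\Gamma$-set, and let $\bc\mapsto U_\bc$ be an equivariant assignment of positive subspaces such that each stabilizer $\Gamma_\bc$ is commensurable with $\Gamma_{U_\bc}$. Let $\nu(\cC)$ be the number of $\bc\in\cC$ with $S_{U_\bc}\cap\cF\ne\emptyset$. Then for any lattice $M$ and any characters $\chi_\bc\colon\Gamma_\bc\to\{\pm1\}$,
\[
\sum_{\bc\in\Gamma\bs\cC}\log|H_b(\Gamma_\bc,M\otimes\chi_\bc)_\tors|\ll\nu(\cC),
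\]
with an implied constant which is independent of $\cC$.
\end{lem}

\begin{proof}
Choose $\iota>0$ such that the nontrivial elements of $\Gamma$ move every point of $S$ by more than $20\iota$. Let $T_\bc$ be a maximal $\iota$-separated subset of the closed aspherical manifold $\Gamma_\bc\bs S_{U_\bc}$. The balls of radius $2\iota$ about its points form a good cover, whose nerve has bounded degree. Lift each $z\in T_\bc$ to $\tilde z\in S_{U_\bc}$, and choose $\gamma_z\in\Gamma$ with $\gamma_z^{-1}\tilde z\in\cF$. On the ball about $z$, trivialize the local system by the $\gamma_z$-translate of a fixed basis of $M$. Up to sign, the transition matrices are then given by elements $\gamma\in\Gamma$ with $d(\gamma\cF,\cF)\le4\iota$, and there are finitely many of these. So the boundary maps of the nerve are integral matrices with $O(|T_\bc|)$ columns of bounded length. By Gabber's lemma \cite[Lemma 1]{So}, the cokernel of a matrix with $h$ columns of length at most $B\ge1$ has torsion of order at most $B^h$. Hence the term belonging to $\bc$ is $O(|T_\bc|)$.

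Each $\bc'=\gamma_z^{-1}\bc$ is counted by $\nu(\cC)$. If $z$ and $z'$ give the same $\bc'$, then $\gamma_{z'}\gamma_z^{-1}\in\Gamma_\bc$, so the points $\gamma_z^{-1}\tilde z$ and $\gamma_{z'}^{-1}\tilde z'$ of $\cF$ are $\iota$-separated unless $z=z'$. Thus each $\bc'$ arises from boundedly many $z$, and $\sum_\bc|T_\bc|\ll\nu(\cC)$.
\end{proof}

Finally we recall that at large primes the choice of lattice does not matter.

\begin{lem}\label{lattices}
There is a constant $c$ with the following property. Let $k\ge1$, and let $\pg$ be a prime of $E$ above $p>ck$, with completed local ring $\cO_\pg$. Then every $\Gamma$-stable $\cO_\pg$-lattice in a finite sum of representations $W_\lambda\otimes E_\pg$ with all $\lambda_{\sigma,1}\le k$ is isomorphic to the corresponding sum of the lattices $M_\lambda\otimes\cO_\pg$.
\end{lem}

\begin{proof}
For $c$ large, $\Gamma$ is dense in $\bG(\Z_p)$, and the weights in question are restricted and lie in the lowest alcove. The reductions modulo $\pg$ of their Weyl modules are therefore simple \cite[II.5.6]{Ja}. They remain absolutely simple and pairwise non-isomorphic as modules over $\bG(\F_p)$, by \cite{St}. By the density theorem and Nakayama's lemma, $\cO_\pg[\Gamma]$ maps onto the product of the endomorphism rings of these Weyl modules. A lattice over a product of matrix rings is a direct sum of the standard modules. This applies in particular to each $M_\lambda\otimes\cO_\pg$.
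\end{proof}

\section{Interpolation along special cycles}\label{interpol}

In this section we fix $r$ and $i$ satisfying \eqref{range}. Let $A=\Z[\Lambda]$ be the group ring, with basis $[x]$, $x\in\Lambda$. The support of an element of $A$ is the set of $x$ which occur in it. Let $I$ be the augmentation ideal and put
\[
D_j=A/I^j,\qquad j\ge1.
\]
If $e_1,\dots,e_N$ is a basis of $\Lambda$ and $u_l=[e_l]-1$, then the monomials $u^\alpha$ with $|\alpha|<j$ form a $\Z$-basis of $D_j$. So $D_j$ is a $\Gamma$-module of rank $O(j^N)$.

Fix $j$. For $\cE\subset\Lambda$ let $K_\bullet(\cE)$ be the Koszul complex over $A$ with one generator $\langle e\rangle$ for each $e\in\cE$, where
\[
\partial\langle e\rangle=([e]-1)^j.
\]
The group $\Gamma$ acts on $K_\bullet(\Lambda)$, and the projection $K_0(\Lambda)=A\to D_j$ is an equivariant augmentation. These complexes are not exact in general. The following lemma is a version with supports of the fact that Koszul homology is essentially zero \cite[Expos\'e II]{Gr}.

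\begin{lem}\label{filling}
Let $\cE\subset\Lambda$ be a finite set containing a basis, and fix a Euclidean norm on $\Lambda_\R$. There is a constant $C$, independent of $j$ and locally bounded as the norm varies, with the following property. Let $0\le a<i$, $m\ge Nj$, $t\ge j$ and $\xi\in\Lambda_\R$. Let $z\in K_a(\cE)$ be a cycle whose coefficients lie in $I^m$ and are supported in the ball $B(\xi,t)$. Then $z=\partial w$, where the coefficients of $w\in K_{a+1}(\cE)$ lie in $I^{m-(a+1)j}$ and are supported in $B(\xi,Ct)$.
\end{lem}

Here every element of $K_0(\cE)$ counts as a cycle, and $I^h=A$ for $h\le0$.

\begin{proof}
Let $\cE'=\{e_1,\dots,e_N\}\subset\cE$ be a basis and $\cE''=\cE\setminus\cE'$. Put $u_l=[e_l]-1$ and $A^+=\Z[u_1,\dots,u_N]\subset A$. Then $I^m\cap A^+$ is spanned by the monomials of degree at least $m$.

Write $e\in\cE''$ as $e^+-e^-$, where $e^\pm$ have nonnegative coordinates, and replace the generator $\langle e\rangle$ by $[je^-]\langle e\rangle$. Its boundary is $([e^+]-[e^-])^j\in A^+$, in which all monomials have degree at least $j$ and at most $O(j)$. We multiply $z$ by a unit $[x_0]$ with $\|x_0+\xi\|=O(t)$, so that its coefficients with respect to the new generators lie in $A^+$ and have degree $O(t)$. We can now work in the Koszul complex over $A^+$.

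It has a $\Z$-basis $u^\alpha\langle T'\rangle\wedge\langle T''\rangle$ with $T'\subset\cE'$ and $T''\subset\cE''$. Give this element the weight $|\alpha|+j|T'|$. Write $\partial=\partial'+\partial''$ according to the two kinds of generators. Then $\partial'$ preserves the weight and the set $T''$, while $\partial''$ lowers $|T''|$ by one and raises the weight by at least $0$ and at most $O(j)$. The sequence $u_1^j,\dots,u_N^j$ is regular, and the quotient of $A^+$ by it lives in degrees less than $Nj$. Hence $\partial'$ is exact in every weight $\ge Nj$.

The weights in $z$ are at least $m$ and at most $O(t)$. Let $z_b$ be the part of $z$ with the largest value $b$ of $|T''|$. Then $\partial'z_b=0$. So $z_b=\partial'w_b$, where $w_b$ involves the same weights and the same sets $T''$. The cycle $z-\partial w_b$ involves only sets with $|T''|<b$. After at most $a+1$ steps we get $z=\partial w$, where the weights in $w$ are at least $m$ and at most $O(t)$. The monomials in the coefficients of $w$ therefore have degree at least $m-(a+1)j$ and at most $O(t)$. Returning to the original generators and multiplying by $[-x_0]$ gives the lemma.
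\end{proof}

We shall apply this with bases which vary over $X$. Let $Y$ be the $i$-skeleton of a smooth triangulation of $X$, and let $\tilde Y\subset S$ be its preimage. The spaces $y^\perp\subset V_0$ form a Euclidean vector bundle of rank $n$ over $X$. The manifold of orthonormal $r$-frames in $\R^n$ is $(n-r-1)$-connected, and $i<n-r$. So there is a continuous equivariant map
\[
\xi\colon\tilde Y\to V_0^r\subset\Lambda_\R
\]
such that the components of $\xi(y)$ form an orthonormal frame in $y^\perp$. The next lemma is a uniform general position argument of the kind used in Thurston's jiggling lemma \cite{Th}.

\begin{lem}\label{bases}
There exist $\rho>0$, an open cover $\{\Omega_\beta\}$ of $\tilde Y$ by bounded sets, and $\Z$-bases $\cB_\beta$ of $L$ with the following properties.

\noindent
${\mathrm 1)}$ The group $\Gamma$ acts freely on the indices, with finitely many orbits, and we have $\Omega_{\gamma\beta}=\gamma\Omega_\beta$ and $\cB_{\gamma\beta}=\gamma\cB_\beta$.

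\noindent
${\mathrm 2)}$ Let $y\in\tilde Y$ and $a\le i$. Let $v_1,\dots,v_a$ be distinct vectors, each belonging to some $\cB_\beta$ with $y\in\Omega_\beta$. Let $x=(x_1,\dots,x_r)\in\Lambda_\R$ satisfy $\|x-\xi(y)\|_y\le\rho$. Then the images of $x_1,\dots,x_r,v_1,\dots,v_a$ in $V_0$ have a positive definite Gram matrix.
\end{lem}

\begin{proof}
Let $\eta>0$ be small. Let $\{y_\beta\}$ be the preimage of a maximal $\eta$-separated subset of $Y$, and put $\Omega_\beta=\tilde Y\cap B(y_\beta,2\eta)$. Call $\beta$ and $\beta'$ neighbours if $d(y_\beta,y_{\beta'})\le4\eta$. The number of neighbours of an index is bounded independently of $\eta$, and distinct indices in the same orbit are not neighbours.

Let $h=\rk L$. We choose unit vectors $w_{\beta,l}\in y_\beta^\perp$, $1\le l\le h$, equivariantly, treating one orbit of pairs $(\beta,l)$ at a time. When the turn of $(\beta,l)$ comes, consider the subspaces spanned by the components of $\xi(y_\beta)$ and at most $i-1$ vectors already chosen at neighbours of $\beta$, including $\beta$ itself. Their number is bounded independently of $\eta$. They have dimension less than $n$, so their projections to $y_\beta^\perp$ are proper subspaces. We can therefore choose $w_{\beta,l}$ at distance at least $\delta$ from all of them in the norm $\|\cdot\|_{y_\beta}$, where $\delta>0$ does not depend on $\eta$.

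We claim that for $\eta$ small enough the following holds. If $y\in\tilde Y$, and $(\beta_1,l_1),\dots,(\beta_a,l_a)$ are $a\le i$ distinct pairs whose points $y_{\beta_1},\dots,y_{\beta_a}$ lie at distance at most $2\eta$ from $y$, then the components of $\xi(y)$ and the vectors $w_{\beta_1,l_1},\dots,w_{\beta_a,l_a}$ have a positive definite Gram matrix. Suppose there are counterexamples with $\eta\to0$. Order the pairs by the time at which they were treated, move $y$ into $\cF$, and pass to a convergent subsequence. In the limit all the vectors lie in $y^\perp$, and each of the last $a$ has distance at least $\delta$ from the span of those before it. So they are independent vectors in a positive definite space. This is a contradiction, because positive definiteness is an open condition.

Fix such an $\eta$. By compactness there is $\rho>0$ such that the claim remains true when $\xi(y)$ and the $w_{\beta,l}$ are moved by at most $\rho$. It remains to find, for one $\beta$ in each orbit, a basis of $L$ whose images in $V_0$ have directions arbitrarily close to those of $w_{\beta,1},\dots,w_{\beta,h}$.

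Start with any basis $v_1,\dots,v_h$. A proper $F$-subspace of $V$ has codimension at least $d\ge2$ over $\Q$. Hence $v_2,\dots,v_h$ span $V$ over $F$, and their images span $V_0$ over $\R$. So some integral combination $v$ of them has an image whose direction is close to that of $w_{\beta,1}$. Replace $v_1$ by $v_1+tv$ with a large integer $t$. This is again a basis. Now adjust $v_2,\dots,v_h$ in turn in the same way.
\end{proof}

Let $\cE_\beta$ be the basis of $\Lambda$ consisting of the vectors which have one component in $\cB_\beta$ and all other components zero. Put $\cE(y)=\bigcup_{y\in\Omega_\beta}\cE_\beta$. By cocompactness there is a constant $C'$ such that
\begin{equation}\label{short}
\|e\|_y\le C',\qquad y\in\tilde Y,\ e\in\cE(y).
\end{equation}

An {\it $a$-cell} is a pair $\bc=(x,\{e_1,\dots,e_a\})$ consisting of a point and an $a$-element subset of $\Lambda$. Up to sign, the $a$-cells correspond to the elements $[x]\langle e_1\rangle\wedge\dots\wedge\langle e_a\rangle$ of a $\Z$-basis of $K_a(\Lambda)$. Let $R>0$. We say that $\bc$ is {\it $R$-admissible} if $a\le i$ and there is a point $y\in\tilde Y$ such that $e_1,\dots,e_a\in\cE(y)$ and
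\begin{equation}\label{admissible}
\|x+t_1e_1+\dots+t_ae_a-R\xi(y)\|_y\le\rho R,\qquad 0\le t_1,\dots,t_a\le j.
\end{equation}
This condition is invariant under $\Gamma$ and passes to the cells in the boundary. So the $R$-admissible cells span a $\Gamma$-stable subcomplex $Z_\bullet\subset K_\bullet(\Lambda)$. For an admissible $a$-cell $\bc$ let $U_\bc\subset V$ be the $F$-span of all components of $x,e_1,\dots,e_a$. By Lemma \ref{bases} it is positive, and
\begin{equation}\label{dimension}
r\le\dim U_\bc\le r+a.
\end{equation}
The stabilizer $\Gamma_\bc$ preserves $U_\bc$ and contains $\Gamma_{U_\bc}$. So these two groups are commensurable.

\begin{prop}\label{chainmap}
Put $J=(N+i^2)j$. There exist a subdivision of $Y$ and a constant $R_0$, both independent of $j$, such that for $R=R_0j$ there is a $\Gamma$-equivariant chain map
\[
\Phi\colon C_\bullet(\tilde Y)\otimes D_J\to Z_\bullet
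\]
which is compatible with the augmentations and the projection $D_J\to D_j$.
\end{prop}

\begin{proof}
Let $\omega>0$ and $R>0$ be parameters, to be chosen at the end. Subdivide $Y$ so finely that the closed star of each vertex $y$ of $\tilde Y$ lies in a set $\Omega_{\beta(y)}$, chosen equivariantly, and such that
\begin{equation}\label{mesh}
\|\xi(y)-\xi(y')\|_y\le\omega,\qquad \|\cdot\|_y\le2\|\cdot\|_{y'}
\end{equation}
whenever $y$ and $y'$ lie in a common simplex. For a simplex $\tau$ let $\cE_\tau$ be the union of the bases $\cE_{\beta(y)}$ over its vertices $y$. It contains the corresponding sets of the faces of $\tau$, and $\cE_\tau\subset\cE(y)$ for all $y\in\tau$. By cocompactness, Lemma \ref{filling} holds with a single constant for all norms $\|\cdot\|_y$ and all subsets of $\cE(y)$ which contain a basis. This constant does not depend on the subdivision.

We construct $\Phi$ with values in $K_\bullet(\Lambda)$ by induction on the degree. For every $a$-simplex $\tau$ and $f\in D_J$ we require that $\Phi(\tau\otimes f)\in K_a(\cE_\tau)$, and that its coefficients satisfy the following conditions.

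\noindent
(a) For each $y\in\tau$ they are supported in the $\|\cdot\|_y$-ball about $R\xi(y)$ of radius $C_a(j+\omega R)$, where $C_a\ge1$ is independent of $j$, $R$ and $\omega$.

\noindent
(b) If $a\ge1$, they lie in $I^{J-a(a+1)j/2}$.

\noindent
These conditions are stable under linear combinations and under $\Gamma$, which acts freely on the simplices. So it suffices to define $\Phi(\tau\otimes f)$ for one $\tau$ in each orbit and for $f$ in a basis of $D_J$.

Let $y$ be a vertex. Choose $x\in\Lambda$ at bounded distance from $R\xi(y)$, and let $u_1,\dots,u_N$ be the variables attached to $\cE_{\beta(y)}$. The elements $[x]u^\alpha$ with $|\alpha|<J$ project to a basis of $D_J$. Let $\Phi(y\otimes f)$ be the lift of $f$ to their span. Then (a) holds.

Let $\tau$ have dimension $a\ge1$, and put $z=\Phi(\partial\tau\otimes f)$. This is a cycle in $K_{a-1}(\cE_\tau)$. Its coefficients lie in $I^m$, where $m=J-a(a-1)j/2\ge Nj$. For $a\ge2$ this follows from (b), and for $a=1$ it holds because $z$ is the difference of two lifts of $f$. By (a) and \eqref{mesh}, they are supported within distance $(2C_{a-1}+1)(j+\omega R)$ of $R\xi(y)$ for any $y\in\tau$. Lemma \ref{filling} gives a chain $w$ with $\partial w=z$, and we put $\Phi(\tau\otimes f)=w$. It satisfies (b), and another use of \eqref{mesh} gives (a).

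By (a) and \eqref{short}, for every cell in the image of $\Phi$ the left hand side of \eqref{admissible} is at most $C''(j+\omega R)$, with $C''$ independent of $j$, $R$ and $\omega$. If we take $\omega=\rho/2C''$ and $R_0=2C''/\rho$, all these cells are admissible.
\end{proof}

\section{Bounds for torsion in homology}\label{bounds}

We keep the notation of Proposition \ref{chainmap}. Let $\cC_a$ be the set of admissible $a$-cells. For $\bc\in\cC_a$ let $\chi_\bc$ be the sign of the permutation action of $\Gamma_\bc$ on $\{e_1,\dots,e_a\}$.

\begin{lem}\label{spectral}
Let $M$ be any $\Gamma$-module. The image of
\begin{equation}\label{image}
H_i(\Gamma,M\otimes D_J)\to H_i(\Gamma,M\otimes D_j)
\end{equation}
has a filtration whose successive quotients are subquotients of the groups
\begin{equation}\label{E1}
\bigoplus_{\bc\in\Gamma\bs\cC_a}H_{i-a}(\Gamma_\bc,M\otimes\chi_\bc),\qquad a=0,\dots,i.
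\end{equation}
\end{lem}

\begin{proof}
The hyperhomology of $\Gamma$ with coefficients in $M\otimes C_\bullet(\tilde Y)\otimes D_J$ is the homology of $Y$ with local coefficients $M\otimes D_J$. Since $Y$ is the $i$-skeleton of $X$, in degree $i$ it maps onto $H_i(\Gamma,M\otimes D_J)$. By Proposition \ref{chainmap}, the composite of this surjection with \eqref{image} factors through the hyperhomology of $M\otimes Z_\bullet$. The latter is the abutment of a spectral sequence with $E^1_{a,b}=H_b(\Gamma,M\otimes Z_a)$. The module $Z_a$ is the sum of the modules induced from the characters $\chi_\bc$. So Shapiro's lemma identifies $E^1_{a,i-a}$ with \eqref{E1}.
\end{proof}

\begin{prop}\label{key}
If $M$ is a spinorial lattice, then the image of \eqref{image} is finite, and the logarithm of its order is $O(j^N)$.
\end{prop}

\begin{proof}
Let $\bc\in\cC_a$, and put $b=i-a$ and $s=n-\dim U_\bc$. By \eqref{dimension} we have $s\ge n-r-a$. In the first case of \eqref{range} this gives $s>2b$. In the second it gives $s>b$, and then $\lceil q/2\rceil\ge2$. By Lemma \ref{vanish} and the transfer, the summands of \eqref{E1} are finite.

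By Lemma \ref{volume} it remains to show that
\begin{equation}\label{count}
\nu(\cC_a)\ll j^N.
\end{equation}
Let $\bc=(x,\{e_1,\dots,e_a\})$ be admissible with respect to $y\in\tilde Y$, and let $y'\in S_{U_\bc}\cap\cF$. Using \eqref{majorant}, \eqref{admissible} and \eqref{short} we get
\[
\|x\|_{y'}^2=Q(x)\le\|x\|_y^2\le(\sqrt r+\rho)^2R_0^2j^2,\qquad
\|e_l\|_{y'}^2=Q(e_l)\le C'^2.
\]
The norms $\|\cdot\|_{y'}$ with $y'\in\cF$ are uniformly equivalent. So there are $O(j^N)$ possibilities for $x$ and $O(1)$ for each $e_l$.
\end{proof}

At large primes the projection $D_J\to D_j$ splits, and we get the estimate behind Theorems \ref{thm-weights} and \ref{thm-sym}.

\begin{prop}\label{sum}
If $M$ is a spinorial lattice, then
\[
\sum_{m<j}\log|H_i(\Gamma,M\otimes\Sym^m\Lambda)|_{>J}\ll j^N.
\]
\end{prop}

\begin{proof}
Let $p>J$. The map $[x]\mapsto\sum_{m<J}x^m/m!$ defines an equivariant ring homomorphism
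\begin{equation}\label{exp}
D_J\otimes\Z_{(p)}\to\bigoplus_{m<J}\Sym^m\Lambda\otimes\Z_{(p)},
\end{equation}
where the target is the truncated symmetric algebra. It is an isomorphism, since it is one on the associated graded rings. It carries the projection onto $D_j$ to the projection onto the summands with $m<j$. So \eqref{image} becomes surjective after localization at $p$, and Proposition \ref{key} applies.
\end{proof}

For the small primes we need two local estimates. The first bounds coinvariants by means of a single element of a torus, as in \cite[Section 4]{MM}. The argument is shorter here, because the weight zero does not occur.

\begin{lem}\label{coinv}
Let $M$ be as in Theorem \ref{thm-all}, and let $M'\subset M\otimes D_J$ be a $\Gamma$-submodule. Then $\log|H_0(\Gamma,M')|\ll J^N\log J$.
\end{lem}

\begin{proof}
By \eqref{exp} and the Zariski density of $\Gamma$, the space $M'\otimes\Q$ is a representation of $\bG$ of dimension $O(J^N)$. Its weights have size $O(J)$, and $-1$ acts on it as $-1$. In particular, all its weights are nonzero. The closure of $\Gamma$ in $\bG(\Q_p)$ acts trivially on $H_0(\Gamma,M')\otimes\Z_p$. For almost all $p$ this closure contains $-1$. So only the primes in a fixed finite set contribute.

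Let $p$ be one of them. Choose a maximal torus of $\bG$ defined over $\Q$, with splitting field $E'\subset\overline\Q_p$, and a $\Q$-basis $H_1,\dots,H_h$ of its Lie algebra. Choose an algebraic number $\vartheta\in\Q_p$ of degree at least $h$ over $E'$, and put $H=\sum_l\vartheta^{l-1}H_l$. For a fixed large integer $t$, the element $g=\exp(p^tH)$ lies in the closure of $\Gamma$. Let $\chi$ be a weight of $M'\otimes\Q$. Then $d\chi(H)$ is a nonzero element of $E'(\vartheta)$ with bounded denominator, and all its conjugates are $O(J)$. By the product formula,
\[
v_p(\chi(g)-1)=t+v_p(d\chi(H))\ll\log J.
\]
The group $H_0(\Gamma,M')\otimes\Z_p$ is a quotient of the cokernel of $g-1$ on $M'\otimes\Z_p$. This cokernel has length $v_p(\det(g-1))\ll J^N\log J$.
\end{proof}

The second estimate separates neighbouring degrees. It uses the projectors given by Lagrange interpolation, again as in \cite[Section 4]{MM}. The surjection $A\to P^m$, $[x]\mapsto x^m$, kills $I^{m+1}$, because the differences of order $m+1$ of a polynomial of degree $m$ vanish.

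\begin{lem}\label{window}
Let $k\ge2$, and let $\Theta\subset\{1,\dots,k\}$ consist of $w$ consecutive integers. The cokernel $T$ of $A\to\bigoplus_{m\in\Theta}P^m$ is finite, and
\[
\log|T|\ll w^2k^{N-1}\log k.
\]
\end{lem}

\begin{proof}
Let $p$ be a prime. Let $u$ be a primitive root modulo $p^2$ if $p$ is odd, and let $u=5$ if $p=2$. The endomorphism $[x]\mapsto[ux]$ of $A$ is compatible with the endomorphism $\psi$ of $\bigoplus P^m$ which acts on $P^m$ by $u^m$. So the image of $A$ is stable under $\prod_{m'\in\Theta,\,m'\ne m}(\psi-u^{m'})$. This operator is the projection onto $P^m$ multiplied by $\prod_{m'\ne m}(u^m-u^{m'})$. The $p$-adic valuation of this integer is at most
\[
2\sum_{1\le h<w}v_p(u^h-1)\ll\frac wp,
\]
and it is zero if $p>w$. Indeed, for odd $p$ the valuation $v_p(u^h-1)$ equals $1+v_p(h)$ if $p-1$ divides $h$, and is zero otherwise, while $v_2(5^h-1)=2+v_2(h)$.

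The image of $A$ projects onto each $P^m$. Hence $T$ is killed by an integer whose logarithm is $\ll\sum_{p\le w}w\log p/p\ll w\log k$. Since $T$ has $O(wk^{N-1})$ generators, the lemma follows.
\end{proof}

\section{Proof of the main results}\label{main}

\begin{proof}[Proof of Theorem \ref{thm-weights}]
Write $\lambda\in\Sigma_r(k)$ as $\kappa+\mu$. Here each $\kappa_\sigma$ is zero or the highest weight of a spin or half-spin representation, and each $\mu_\sigma$ is dominant with integer entries which vanish beyond the $r$-th place. There are finitely many possible $\kappa$, and all are spinorial. Fix a spinorial lattice $M$ such that $M\otimes E$ contains all the $W_\kappa$. Put $j=3drk+1$, and let $m(\lambda)$ be the multiplicity of $W_\lambda$ in
\[
\bigoplus_{m<j}M\otimes\Sym^m\Lambda\otimes E.
\]
All weights of this representation are $O(k)$. For $c$ large, Lemma \ref{lattices} and Proposition \ref{sum} give
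\begin{equation}\label{weighted}
\sum_{\lambda\in\Sigma_r(k)}m(\lambda)\log|H_i(\Gamma,M_\lambda)|_{>ck}\ll k^N.
\end{equation}

Let $\delta>0$. Call $\lambda$ $\delta$-regular if for every $\sigma$ we have $|\lambda_{\sigma,r}|\ge\delta k$ and $\lambda_{\sigma,l}-|\lambda_{\sigma,l+1}|\ge\delta k$ for $l<r$. We have $|\Sigma_r(k)|\asymp k^{dr}$, and the proportion of weights which are not $\delta$-regular is $O(\delta+1/k)$. For $\delta$-regular $\lambda$, Weyl's dimension formula gives
\[
\dim W_\lambda\gg_\delta k^{dr(n+q-r-1)}.
\]

To bound $m(\lambda)$ from below we use separation of variables, see \cite{KV} and \cite[Section 3]{HTW}. Since $2r\le n+q$, the symmetric algebra of $\C^{n+q}\otimes\C^r$ is the tensor product of the space of harmonics and the ring of $\operatorname{O}(n+q)$-invariants. The latter is a polynomial ring on $r(r+1)/2$ quadratic generators. The representation of $\SO(n+q)$ with highest weight $\mu_\sigma$ occurs in the harmonics of degree $\sum_l|\mu_{\sigma,l}|\le rk$. Its multiplicity there is at least the dimension of the representation of $\GL_r$ with highest weight $(|\mu_{\sigma,1}|,\dots,|\mu_{\sigma,r}|)$, which is $\gg_\delta k^{r(r-1)/2}$. The invariants of degree at most $2rk$ form a space of dimension $\gg k^{r(r+1)/2}$. We take the tensor product over the $d$ embeddings and use that $W_\lambda$ occurs in $W_\kappa\otimes W_\mu$. This gives
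\[
m(\lambda)\gg_\delta k^{dr^2}.
\]
Thus $m(\lambda)\dim W_\lambda\gg_\delta k^{N-dr}$, and \eqref{weighted} implies
\[
\sum_{\lambda\ \delta\text{-regular}}\frac{\log|H_i(\Gamma,M_\lambda)|_{>ck}}{\dim W_\lambda}\ll_\delta k^{dr}\ll|\Sigma_r(k)|.
\]
Choose $\delta$ so that for large $k$ at most $\frac\epsilon2|\Sigma_r(k)|$ weights are not $\delta$-regular. If $C_\epsilon$ is large enough, the last inequality shows that \eqref{weights} fails for at most $\frac\epsilon2|\Sigma_r(k)|$ of the others.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sym}]
Let $c$ be large and $p>ck$. Then $Q$ is unimodular on $\Lambda\otimes\Z_{(p)}$. Multiplication by the dual form $Q^*\in\Sym^2\Lambda\otimes\Z_{(p)}$ and the Laplacian $\Delta$ of $Q$ are equivariant operators on the symmetric algebra. By the decomposition into harmonic polynomials, the eigenvalues of $\Delta\circ Q^*$ in degree $m$ are
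\[
2(l+1)(N+2m-2l),\qquad 0\le2l\le m.
\]
For $m\le3k$ they are units at $p$. So $\Sym^m\Lambda\otimes\Z_{(p)}$ is a direct summand of the $\Gamma$-module $\Sym^{m+2}\Lambda\otimes\Z_{(p)}$. It follows that
\[
(k+1)\log|H_i(\Gamma,M\otimes\Sym^k\Lambda)|_{>ck}\le\sum_{l=0}^k\log|H_i(\Gamma,M\otimes\Sym^{k+2l}\Lambda)|_{>ck}.
\]
By Proposition \ref{sum} with $j=3k+1$, the right hand side is $O(k^N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-all}]
Put $j=k+1$. Divide $\{1,\dots,k\}$ into $O(\sqrt k)$ intervals of length at most $\sqrt k$. Let $\Theta$ be one of them, and let $D'$ be the image of $A$ in $\bigoplus_{m\in\Theta}P^m$. It is a quotient of $D_j$. Let $M'$ be the kernel of $M\otimes D_J\to M\otimes D'$, and consider the exact sequence
\[
H_1(\Gamma,M\otimes D_J)\to H_1(\Gamma,M\otimes D')\to H_0(\Gamma,M').
\]
The first map factors through \eqref{image}. Hence Proposition \ref{key} and Lemma \ref{coinv} give
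\[
\log|H_1(\Gamma,M\otimes D')|\ll k^N\log k.
\]
With $T$ as in Lemma \ref{window}, we also have the exact sequence
\[
H_1(\Gamma,M\otimes D')\to\bigoplus_{m\in\Theta}H_1(\Gamma,M\otimes P^m)\to H_1(\Gamma,M\otimes T).
\]
Since $X$ is a finite complex, $\log|H_1(\Gamma,M\otimes T)|\ll\log|T|\ll k^N\log k$. So each interval contributes $O(k^N\log k)$, and summing over the intervals proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-level}]
Take $r=n-2i-1$ and $j=1$. Then \eqref{range} holds, and $D_1=\Z$. The projection $D_J\to D_1$ has the equivariant section $1\mapsto[0]$, so \eqref{image} is surjective for every coefficient module. By \eqref{count} there are only finitely many orbits of admissible cells.

We apply Lemma \ref{spectral} to $M\otimes\Z[\Gamma/\Gamma(m)]$. As $\Gamma(m)$ is normal, the summand of \eqref{E1} belonging to $\bc$ is a direct sum of copies of
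\[
H_{i-a}(\Gamma_\bc\cap\Gamma(m),M\otimes\chi_\bc).
\]
This group is finite by Lemma \ref{vanish}. By Lemma \ref{volume}, applied to the $\Gamma$-set $\Gamma/(\Gamma_\bc\cap\Gamma(m))$, the logarithm of its order is $\ll[\Gamma_\bc:\Gamma_\bc\cap\Gamma(m)]$. The exponent of a group does not change when we take several copies of it. Hence
\[
\log e_i(m)\ll\max_\bc\,[\Gamma_\bc:\Gamma_\bc\cap\Gamma(m)].
\]
By \eqref{dimension} we have $\dim U_\bc^\perp\le2i+2$. So $\Gamma_\bc$ is commensurable with an arithmetic subgroup of a reductive $\Q$-group of dimension at most $d(i+1)(2i+1)$. Counting points modulo $m$, and using strong approximation for $\bG$, we get
\[
[\Gamma_\bc:\Gamma_\bc\cap\Gamma(m)]\ll_\epsilon m^{d(i+1)(2i+1)+\epsilon},\qquad
[\Gamma:\Gamma(m)]\gg_\epsilon m^{dn(n+1)/2-\epsilon}.
\]
The theorem follows.
\end{proof}

\end{document}
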